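\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ppol}{\mathcal P_d^{\rm pol}(m,\alpha)}
\newcommand{\Pgeo}{\mathcal P_d^{\rm geo}(m)}
\newcommand{\Pexp}{\mathcal P_d^{\rm exp}(\nu)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp dimension barriers for Gaussian approximations\\
under temporal dependence}
\author{Claude}
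\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions $d$ in which the mean of a stationary time series
of length $n$ has an estimator that is approximately Gaussian over all
hyperrectangles. Dependence is measured coordinatewise by the functional
dependence measure, the long-run variances are bounded from below, and the
long-run covariance matrix is otherwise unrestricted. Suppose first that the
dependence decays geometrically. Then such an estimator exists if and only if
\[
 \log(d)=o\bigl(n^{(m-2)/(3m-2)}\bigr)
 \qquad\text{or}\qquad
 \log^3(d)\log^{2+2\nu}(n)=o(n),
\]
the first condition applying under $m\in(2,\infty)$ moments and the second when
the $L_q$-norms of the coordinates grow at most like $q^\nu$. The latter case
covers bounded, sub-Gaussian and sub-exponential data. If the dependence
instead decays like $k^{-\alpha}$ in $L_m$, exponential dimension is out of
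reach for \emph{every} estimator, and the barrier is $d=n^{\alpha m}$ up to
powers of $\log(n)$. The lower bounds allow for randomization. All barriers are
attained by Huber's estimator applied to block sums.
\end{abstract}

\section{Introduction}\label{sec:intro}
This article finds how fast the dimension of a stationary time series may grow
if some estimator of its mean is to obey a Gaussian approximation, and it
exhibits an estimator that reaches this limit. Under geometrically decaying
dependence we obtain the exact threshold. Under polynomially decaying
dependence the threshold is a power of the sample size, which we identify.

Let $X_1,\ldots,X_n$ be observations of a stationary process in $\R^d$, where
$d=d_n$, with law $P$, mean $\mu$ and long-run covariance matrix
$\Sigma=\sum_{k\in\Z}\Cov(X_0,X_k)$. Denote by $\gamma_\Sigma$ the law
$\mathsf N_d(0,\Sigma)$, which may be singular, and by $\mc H_d$ the family of
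products of $d$ closed, possibly unbounded, intervals. Simultaneous inference
based on an estimator $\hat\mu$ rests on the smallness of
\begin{equation}\label{eq:error}
 \varrho_n(\hat\mu,P):=\sup_{H\in\mc H_d}
 \bigl|P\bigl(\sqrt n(\hat\mu-\mu)\in H\bigr)-\gamma_\Sigma(H)\bigr|.
\end{equation}
For sample means of independent observations, the study of this quantity began
with \cite{CCK13}. Nearly optimal rates without restrictions on $\Sigma$ were
recently obtained by \cite{LM26} and \cite{CCKK26}.

For time series, the standard framework is the functional dependence measure of
\cite{Wu05}. Suppose that its tail sums decay like $k^{-\alpha}$ in $L_m$,
$m\geq4$, uniformly over the coordinates. \citet[Section~3]{ZW17} approximate
the largest standardized coordinate of the sample mean when, up to logarithms,
\begin{equation}\label{eq:ZW}
 d=o\bigl(n^{\min\{m/2-1,\ \alpha m\}}\bigr).
\end{equation}
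They show by an i.i.d.\ example that the exponent $m/2-1$ cannot be improved for
the sample mean. With lighter tails, $\log(d)$ may grow like a power of $n$;
see also \cite{ZC18}. The admissible power is below $1/9$ in \cite{ZW17} and
below $1/7$ in \citet[Theorem~3]{CCW24}, and neither paper has a matching lower
bound. Optimal bounds for martingales are the subject of \cite{SS26}.

With independent observations, heavy tails limit the sample mean but not other
estimators. Truncated, trimmed and winsorized means are approximately Gaussian
in exponential dimension under $m>2$ moments \citep{LW17,Resende24,KP25}.
\cite{XGLK26} obtain a result of this type for truncated means of time series
with geometrically decaying dependence. \cite{Kock26} recently proved that, for
i.i.d.\ data, no statistic can go beyond $\log(d)=o(n^{(m-2)/(3m-2)})$. He also
showed that winsorized means attain this barrier for $m\leq4$, and attain it up
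to a logarithm for $m>4$. His paper does not treat dependent data.

It has thus remained unclear which of the restrictions for time series come
from the estimator, which from the proof, and which from the dependence itself:
\begin{quote}
\emph{What is the largest dimension in which some estimator of the mean of a
weakly dependent time series admits a uniform Gaussian approximation?}
\end{quote}
Theorems~\ref{thm:necpol} and~\ref{thm:necgeo} (necessity) and
Theorems~\ref{thm:sufgeo} and~\ref{thm:sufpol} (sufficiency) give the following
answer.
\begin{center}
\begin{tabular}{llll}
\toprule
Decay & Tails & Barrier & Precision\\
\midrule
geometric & $m$ moments & $\log(d)=o(n^{(m-2)/(3m-2)})$ & if and only if\\
geometric & $\|X_{t,j}-\mu_j\|_q\lesssim q^\nu$ &
 $\log^3(d)\log^{2+2\nu}(n)=o(n)$ & if and only if\\
$k^{-\alpha}$ & $m$ moments & $d=n^{\alpha m}$ & up to powers of $\log(n)$\\
\bottomrule
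\end{tabular}
\end{center}
In the first line, necessity is the theorem of \cite{Kock26}, and our
contribution is that geometric dependence imposes no further restriction. The
second line raises the admissible power of $n$ from below $1/7$ to the optimal
$1/3$ and identifies the exact logarithmic factor. For bounded data ($\nu=0$)
it is attained by the sample mean. The third line shows that the two exponents
in~\eqref{eq:ZW} are of a different nature. The first disappears when the
estimator is made robust, whereas the second binds every estimator.

Our lower bounds take their key idea from \cite{Kock26}. One of many groups of
coordinates is altered in a way that cannot be detected, because rare events in
the other groups imitate the alteration, and yet the Gaussian approximation
demands a different answer after the alteration. In our constructions the rare
events are persistent rather than large. The main obstacle for the upper bounds
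is that the customary argument with large and small blocks perturbs $\Sigma$ by
too much to reach the barrier. We replace it by a Lindeberg argument in which
the third-order error is paid for by an exponential martingale.

\section{The setting}\label{sec:setting}
Let $(\eps_t)_{t\in\Z}$ be i.i.d.\ random elements and let
$X_t=G(\eps_t,\eps_{t-1},\ldots)\in\R^d$ be square integrable, with $G$
measurable. Let $X_k'$ be $X_k$ computed with $\eps_0$ replaced by an
independent copy. With $\|\cdot\|_q$ the $L_q$-norm, set
\[
 \vartheta_{k,q,j}:=\|X_{k,j}-X'_{k,j}\|_q
 \qquad\text{and}\qquad
 \Theta_{k,q}:=\max_{1\leq j\leq d}\sum_{i\geq k}\vartheta_{i,q,j},
 \qquad k\geq0.
\]
Fix $K\geq3$, $\rho\in(0,1)$, $m\in(2,\infty)$, $\alpha>0$ and $\nu\geq0$. We
consider three classes of such processes. Each requires
$\min_j\Sigma_{jj}\geq1$ and, for all $k\geq0$,
\begin{align*}
 \Ppol&:\quad \Theta_{k,m}\leq K(k+1)^{-\alpha};\\
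 \Pgeo&:\quad \Theta_{k,m}\leq K\rho^k;\\
 \Pexp&:\quad \Theta_{k,2}\leq K\rho^k\quad\text{and}\quad
 \max_j\|X_{0,j}-\mu_j\|_q\leq Kq^\nu\ \text{ for all }q\geq2.
\end{align*}
The first condition bounds the dependence adjusted norm of \cite{WW16} and
\cite{ZW17}. The other two are forms of geometric moment contraction
\citep{WS04}. The values $\nu=0$, $1/2$ and $1$ correspond to bounded,
sub-Gaussian and sub-exponential coordinates.

An estimator is a Markov kernel from $(\R^d)^n$ to $\R^d$, so it may be
randomized. It may depend on $n$, $d$ and the parameters of the class. For a
class $\mc P$, put
\[
 \Delta_n(\hat\mu,\mc P):=\sup_{P\in\mc P}\varrho_n(\hat\mu,P)
 \qquad\text{and}\qquad
 \Delta_n^*(\mc P):=\inf_{\hat\mu}\Delta_n(\hat\mu,\mc P).
\]

We record some standard facts; cf.\ \cite{Wu05} and \citet[Section~2]{ZW17}.
Define the projections
\[
 \Pi_s:=\E[\,\cdot\mid\eps_t,t\leq s]-\E[\,\cdot\mid\eps_t,t<s],\qquad
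 \Pi_s':=\E[\,\cdot\mid\eps_t,t\geq s]-\E[\,\cdot\mid\eps_t,t>s].
\]
Then $X_t-\mu=\sum_{s\leq t}\Pi_sX_t=\sum_{s\leq t}\Pi'_sX_t$. Jensen's
inequality and the orthogonality of the $\Pi_s$ give
\begin{equation}\label{eq:proj}
 \|\Pi_sX_{t,j}\|_q\vee\|\Pi'_sX_{t,j}\|_q\leq\vartheta_{t-s,q,j},\qquad
 \Sigma=\Cov\Bigl(\sum_{t\geq0}\Pi_0X_t\Bigr),\qquad
 \Sigma_{jj}\leq\Theta_{0,2}^2.
\end{equation}
In particular, the first two classes have centered $m$th moments at most $K^m$.
For vectors, $\|\cdot\|_\infty$ is the maximum norm, inequalities hold
coordinatewise, and $\one=(1,\ldots,1)'$.

\section{Necessity of the growth conditions}\label{sec:nec}
We begin with polynomial decay.

\begin{theorem}\label{thm:necpol}
If $\limsup_{n\to\infty}d/\bigl(n^{\alpha m}\log^{m(1+\alpha)}(n)\bigr)=\infty$,
then
\[
 \limsup_{n\to\infty}\Delta_n^*\bigl(\Ppol\bigr)\geq1/2.
\]
\end{theorem}

The processes used in the proof are uniformly bounded. The obstruction is
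therefore not caused by large observations, and truncation cannot remove it.
For $\alpha<1/2-1/m$, the theorem shows that the exponent in~\eqref{eq:ZW} is
optimal among all estimators.

\begin{theorem}\label{thm:necgeo}
Suppose that
\begin{equation}\label{eq:growth}
 \limsup_{n\to\infty}\frac{\log^3(d)\log^{2+2\nu}(n)}{n}>0.
\end{equation}
Then $\limsup_{n\to\infty}\Delta_n^*(\Pexp)>0$. If the limit superior
in~\eqref{eq:growth} is infinite, then
$\limsup_{n\to\infty}\Delta_n^*(\Pexp)\geq1/2$.
\end{theorem}

The proof uses only mean-zero processes and sets of the form $(-\infty,t]^d$,
so the conclusion applies to the coordinate maximum of any statistic. For
bounded i.i.d.\ data, $\log^3(d)\log(n)=o(n)$ is sufficient by Corollary~1 of
\cite{CCKK26}. Hence dependence lowers the barrier for bounded data even when
it decays geometrically.

No new lower bound is needed for $\Pgeo$. This class contains every mean-zero
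i.i.d.\ sequence whose coordinates have variance at least $1$ and $L_m$-norm at
most $3/2$. Theorem~3.1 of \cite{Kock26}, applied to these sequences, states
that
\begin{equation}\label{eq:kock}
 \limsup_{n\to\infty}\frac{\log(d)}{n^{(m-2)/(3m-2)}}>0
 \quad\Longrightarrow\quad
 \limsup_{n\to\infty}\Delta_n^*\bigl(\Pgeo\bigr)>0.
\end{equation}

\subsection{Sketch of the proofs}
In both proofs the coordinates form $k$ groups. They are exchangeable under a
baseline $P_0$, and group $b$ is special under $P_b$. If a typical record of the
special group has baseline probability much larger than $1/k$, then the sample
cannot distinguish $P_0$ from the average of $P_1,\ldots,P_k$.

For Theorem~\ref{thm:necpol}, each group is one coordinate. It is raised by an
amount slightly above $n^{-1/2}$ whenever a long Gaussian moving average is
unusually high. One innovation hardly moves this average, so the functional
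dependence is small. It is small enough for the class when the probability of
being raised is about $n^{-\alpha m}$. With more than $n^{\alpha m}$
coordinates, some are raised throughout the sample, and they look exactly like
a coordinate with a larger mean.

For Theorem~\ref{thm:necgeo}, each group has episodes that start with
probability $p\asymp\log(k)/n$, and they are four times as frequent in the
special group. Geometric decay allows an episode this rare to last for a time of
order $\log(n)$, and the tail condition allows it a height of order
$\log^\nu(n)$. The episodes thus contribute a long-run standard deviation
$s\asymp\log^{1+\nu}(n)\sqrt p$. We use the two-level covariance structure of
\cite{Kock26}, in which the Gaussian maximum is a sum of two independent maxima.
The special group then moves the maximum by an amount of order
$s\sqrt{\log(k)}$, while the maximum fluctuates on the scale $1/\sqrt{\log(k)}$.
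Condition~\eqref{eq:growth} keeps the ratio $s\log(k)$ away from zero. The
details are in Appendix~\ref{app:nec}.

\section{Sufficiency of the growth conditions}\label{sec:suf}
The same estimator, with different tuning, serves for all three classes. Choose
a block length $\ell$ and a threshold $\tau>0$, and write
\[
 N:=\lfloor n/\ell\rfloor,\qquad
 B_i:=\{(i-1)\ell+1,\ldots,i\ell\},\qquad
 \phi_\tau(x):=\max\{-\tau,\min\{x,\tau\}\}.
\]
Let $\hat\mu_j^{\ell,\tau}$ be the midpoint of the compact interval of solutions
$a$ to
\begin{equation}\label{eq:huber}
 \sum_{i=1}^N\phi_\tau\Bigl(\sum_{t\in B_i}X_{t,j}-\ell a\Bigr)=0.
\end{equation}
This is the estimator of \cite{Huber64} applied to block sums, a construction
studied for independent data by \cite{Minsker19}. No observations are omitted
between blocks. From now on, $L:=\log(2dn)$.

\subsection{The case of geometric decay}
\begin{theorem}\label{thm:sufgeo}
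Let $\ell=\lceil4\log(n)/\log(1/\rho)\rceil$.
\begin{enumerate}
\item[(i)] If $\log(d)=o(n^{(m-2)/(3m-2)})$ and $\tau=(n/L)^{1/m}$, then
$\Delta_n(\hat\mu^{\ell,\tau},\Pgeo)\to0$.
\item[(ii)] If $\log^3(d)\log^{2+2\nu}(n)=o(n)$ and $\tau=15K\ell\log^\nu(n)$,
then $\Delta_n(\hat\mu^{\ell,\tau},\Pexp)\to0$. For $\nu=0$, the same holds for
the sample mean.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:kock} and Theorem~\ref{thm:necgeo}, this shows that
\begin{align*}
 \Delta_n^*\bigl(\Pgeo\bigr)\to0&\iff\log(d)=o\bigl(n^{(m-2)/(3m-2)}\bigr),\\
 \Delta_n^*\bigl(\Pexp\bigr)\to0&\iff\log^3(d)\log^{2+2\nu}(n)=o(n).
\end{align*}
Both conditions can be written as $\tau^2L^3=o(n)$. In each case $\tau$ is, up
to a constant, the total displacement that the class allows for an episode of
probability $L/n$. Under $m$ moments this displacement is already achieved by a
single large observation, which explains why dependence is then free of cost.

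The theorem follows from the fixed-$n$ bound in Theorem~\ref{thm:general}. Its
proof reduces~\eqref{eq:huber} to a martingale whose increments are bounded by a
multiple of $\tau/\sqrt n$ and depend on two consecutive blocks of innovations.
The conditional covariances of this martingale are random, and their average may
be singular. Proposition~\ref{prop:core} deals with both features without losing
a logarithm. Like \cite{CCK13}, we smooth the maximum by a soft maximum. Like
\cite{LM26}, we exploit the log-concavity of the partial derivatives of the
smoothed test function, and our quantity $I_v$ in Appendix~\ref{app:core} is a
directional analogue of their facet sensitivity. The additional ingredient is
that we never bound its main part. We cancel it by shifting each coordinate by
the logarithm of a mean-one martingale, and the shifts cost only
$O(\tau L/\sqrt n)$ in total.

\subsection{The case of polynomial decay}
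Put $\kappa_0:=3m/(m-2)$ and $\kappa_1:=m\{1/2+\kappa_0(1/2+\alpha)\}$.

\begin{theorem}\label{thm:sufpol}
Let $\ell=\lfloor n/\log^{\kappa_0}(n)\rfloor$ and
$\tau=\sqrt\ell\,(N/L)^{1/m}$. If $d=o(n^{\alpha m}/\log^{\kappa_1}(n))$, then
$\Delta_n(\hat\mu^{\ell,\tau},\Ppol)\to0$.
\end{theorem}

By Theorems~\ref{thm:necpol} and~\ref{thm:sufpol}, a uniform Gaussian
approximation is possible for $d\asymp n^c$ when $c<\alpha m$ and impossible
when $c>\alpha m$. For $\alpha>1/2-1/m$ this goes beyond what the sample mean
can do. With $m=4$ and $\alpha=2$, for instance, the barrier is $n^8$, whereas
that of the sample mean is $n$, both up to logarithms. The tuning in
Theorem~\ref{thm:sufpol} does not use $\alpha$ or $K$.

\section{Conclusion}
We have found necessary and sufficient conditions on the dimension for Gaussian
approximation of time series under geometric decay, and the exact polynomial
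exponent under polynomial decay. A robust estimator removes the polynomial
barrier caused by heavy tails, but no estimator removes the one caused by slowly
decaying dependence in $L_m$. We have not determined the logarithmic factor in
the polynomial case, nor the barrier when polynomial decay is imposed in all
$L_q$-norms at once. The rate of convergence in Theorem~\ref{thm:general} is not
optimized, and we have not addressed the estimation of $\Sigma$.

\appendix
\numberwithin{equation}{section}

\section{Proofs of Theorems~\ref{thm:necpol} and~\ref{thm:necgeo}}\label{app:nec}
Both proofs use the classical second-moment bound for mixtures, in the same way
as Step~3 of the proof in \cite{Kock26}.

\begin{lemma}\label{lem:mix}
Let $Q_0=Q\otimes\pi_0^{\otimes k}$, and let $Q_b$ be obtained by replacing the
$b$th factor $\pi_0$ by $\pi_1\ll\pi_0$. Suppose that
$\int(d\pi_1/d\pi_0)^2\,d\pi_0\leq\chi$. Then, for every Markov kernel
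$\mathsf K$ and every event $E$,
\[
 \Bigl|(\mathsf KQ_0)(E)-\frac1k\sum_{b=1}^k(\mathsf KQ_b)(E)\Bigr|
 \leq\sqrt{\chi/k}.
\]
\end{lemma}
\begin{proof}
Under $Q_0$, the densities $dQ_b/dQ_0$ are independent, with mean one and
variance at most $\chi$. Their average is therefore within $\sqrt{\chi/k}$ of
one in $L_1(Q_0)$. Integrate against the $[0,1]$-valued function
$\mathsf K(E,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necpol}]
Put $b_n:=n^{\alpha m}\log^{m(1+\alpha)}(n)$. We work along a subsequence on
which $d/b_n\to\infty$ and take $n$ large. Constants $C$ depend only on $m$ and
$\alpha$.

\step{Step 1: Construction.}
Let $k:=\min\{d,\lceil nb_n\rceil\}$ and $w:=k/b_n$, so that $w\to\infty$ and
$w\leq2n$. With $\bar\Phi$ the standard normal tail function, define $z$, $M$
and $\lambda$ by
\[
 \bar\Phi(z)=\frac1{b_n\sqrt w},\qquad M:=n\lceil z^2\rceil,\qquad
 \lambda:=w^{1/(4m)}.
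\]
Then $z^2\asymp\log(n)$. The innovation $\eps_t$ consists of a Rademacher
variable $V_t$ and standard normals $\zeta_{t,1},\ldots,\zeta_{t,k}$, all
independent. Set
\[
 A_{t,j}:=M^{-1/2}\sum_{i=0}^{M-1}\zeta_{t-i,j},\qquad
 \varphi(x):=\min\{1,z(x-z)_+\}.
\]
Under $P_0$, let $X_{t,j}=V_t+\lambda n^{-1/2}\varphi(A_{t,j})$ for $j\leq k$
and $X_{t,j}=V_t$ for $j>k$. For $1\leq b\leq k$, the process $P_b$ is the same,
except that $X_{t,b}=V_t+\lambda n^{-1/2}$.

\step{Step 2: Membership of the class.}
Let $A=A_{i,j}$ with $0\leq i<M$, and let $A'$ be its version with $\eps_0$
resampled. Given $A$, the difference $A-A'$ is normal with mean $A/M$ and
variance at most $2/M$. Moreover, $\E[A^m\mid A>z]\leq Cz^m\leq CM^{m/2}$. Since
$(A,A')$ is exchangeable,
\[
 \E|\varphi(A)-\varphi(A')|^m
 \leq2z^m\E\bigl[|A-A'|^m1\{A>z\}\bigr]
 \leq Cz^mM^{-m/2}\bar\Phi(z).
\]
Lags $i\geq M$ contribute nothing. The $L_m$ dependence measures of
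$\lambda n^{-1/2}\varphi(A_{t,j})$ therefore sum to at most
\[
 C\lambda n^{-1/2}zM^{1/2}\bar\Phi(z)^{1/m}
 \leq CM^{-\alpha}\lambda n^\alpha z^{2+2\alpha}\bar\Phi(z)^{1/m}
 \leq CM^{-\alpha}w^{-1/(4m)}\leq M^{-\alpha}.
\]
The term $V_t$ adds at most $2$ at lag zero. Hence
$\Theta_{i,m}\leq3(i+1)^{-\alpha}$ for all $i$ under every $P_b$.
By~\eqref{eq:proj} and independence,
\begin{equation}\label{eq:Sigmapol}
 \Sigma(P_b)=\one\one'+\operatorname{diag}(\sigma_1^2,\ldots,\sigma_k^2,0,\ldots,0)
 \quad\text{with}\quad\max_j\sigma_j\leq M^{-\alpha}.
\end{equation}
Thus $P_0,\ldots,P_k\in\Ppol$.

\step{Step 3: Indistinguishability.}
Fix $j\leq k$. For $1\leq t\leq n$, write $A_{t,j}=A^\circ+A_t^-+A_t^+$, where
\[
 A^\circ=\frac1{\sqrt M}\sum_{s=n-M+1}^{1}\zeta_{s,j},\qquad
 A_t^-=\frac1{\sqrt M}\sum_{s=t-M+1}^{n-M}\zeta_{s,j},\qquad
 A_t^+=\frac1{\sqrt M}\sum_{s=2}^{t}\zeta_{s,j}.
\]
By Kolmogorov's maximal inequality,
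$\max_t|A_t^-+A_t^+|\leq4\sqrt{n/M}\leq4/z$ with probability at least $1/2$. The
variable $A^\circ$ is independent of this event and has variance at least
$1-z^{-2}$. So $\P(A^\circ\geq z+5/z)\geq\bar\Phi(z+6/z)$ for large $z$. On the
intersection of the two events, $\varphi(A_{t,j})=1$ for all $1\leq t\leq n$.
Because $\bar\Phi(z+6/z)/\bar\Phi(z)\to e^{-6}$, the law $\pi_0$ of
$(\varphi(A_{t,j}))_{t=1}^n$ gives mass at least $e^{-7}\bar\Phi(z)$ to the
point $\one$. Lemma~\ref{lem:mix} applies with $Q$ the law of
$(V_1,\ldots,V_n)$, with $\pi_1$ the point mass at $\one$, and with
$\chi/k=e^7/\sqrt w\to0$.

\step{Step 4: Conclusion.}
Let $H_n:=[-\lambda/3,\lambda/3]^d$. Since $\lambda\to\infty$ and
$M^{-\alpha}\sqrt{\log(k)}\to0$, \eqref{eq:Sigmapol} gives
$\min_b\gamma_{\Sigma(P_b)}(H_n)\to1$. Fix an estimator, abbreviate
$\Delta=\Delta_n(\hat\mu,\Ppol)$, and put
$E:=\{\max_j\sqrt n\hat\mu_j\leq\lambda/2\}$. Under $P_0$ we have
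$\sqrt n\mu_j\leq\lambda\bar\Phi(z)\leq\lambda/6$ for all $j$, so
$\sqrt n(\hat\mu-\mu)\in H_n$ implies $E$. Under $P_b$, $b\geq1$, we have
$\sqrt n\mu_b=\lambda$, so it implies the complement of $E$. Therefore
$P_0(E)\geq1-\Delta-o(1)$ and $\max_{b\geq1}P_b(E)\leq\Delta+o(1)$. By Step~3,
$\Delta\geq1/2-o(1)$. None of the $o(1)$ terms depends on the estimator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necgeo}]
We work along a subsequence on which the ratio in~\eqref{eq:growth} tends to its
limit superior, and take $n$ large.

\step{Step 1: Construction.}
Define
\begin{gather*}
 k:=\bigl\lfloor\exp\bigl(\min\{\log(d)/3,\,n^{2/5}\}\bigr)\bigr\rfloor,\qquad
 q:=\log(k),\qquad p:=\frac q{40n},\\
 \ell:=\Bigl\lfloor\frac{\log(n)}{4\log(1/\rho)}\Bigr\rfloor,\qquad
 a:=\Bigl(\frac{\log(n)}{3\nu+1}\Bigr)^\nu.
\end{gather*}
Then $k\to\infty$, $k^3\leq d$ and $p\leq n^{-3/5}$. For
$u,c,j\in\{1,\ldots,k\}$, the innovation $\eps_t$ consists of Rademacher
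variables $V_{t,u}$ and $R_{t,c,j}$ and Bernoulli variables $U_{t,c}$, all
independent. Under $P_b$, $0\leq b\leq k$, the success probability $p_c$ of
$U_{t,c}$ is $4p$ if $c=b$ and $p$ otherwise. Set
\[
 Y_{t,c,j}:=a\,\phi_1\Bigl(\sum_{i=0}^{\ell-1}U_{t-i,c}R_{t-i,c,j}\Bigr),\qquad
 X_{t,(u,c,j)}:=V_{t,u}+Y_{t,c,j}.
\]
The remaining $d-k^3$ coordinates repeat the first one. By symmetry, all these
processes have mean zero.

We have $|Y_{t,c,j}|\leq a$ and $\P(Y_{t,c,j}\neq0)\leq4\ell p\leq n^{-1/3}$.
Since $e^{-x}\leq(\nu/x)^\nu$ for $x>0$, with $0^0=1$, it follows that
$\|Y_{t,c,j}\|_r\leq an^{-1/(3r)}\leq r^\nu$ for all $r\geq2$. Resampling
$\eps_0$ changes $Y_{i,c,j}$ only if $0\leq i<\ell$ and one of the two copies of
$U_{0,c}$ equals one. The $L_2$ dependence measures of $Y_{\cdot,c,j}$ thus
vanish from lag $\ell$ on, and they sum to at most
$2a\ell\sqrt{8p}\leq n^{-1/4}\leq\rho^\ell$. Adding $V_{t,u}$ gives
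$\Theta_{i,2}\leq3\rho^i$, $L_r$-norms at most $2r^\nu$, and long-run variances
at least one. Hence $P_0,\ldots,P_k\in\Pexp$.

\step{Step 2: Long-run covariance matrices.}
Reversing the signs $(R_{t,c,j})_{t\in\Z}$ reverses $Y_{\cdot,c,j}$ and leaves
the other series unchanged. Distinct series are therefore uncorrelated at all
lags. For $|r|<\ell$, the variables $Y_{0,c,j}$ and $Y_{r,c,j}$ involve at most
$2\ell$ Bernoulli variables, of which $\ell-|r|$ are shared. The probability of
two or more successes among them is $O(\ell^2p^2)$. If there is at most one
success, the product $Y_{0,c,j}Y_{r,c,j}$ is $a^2$ when a shared variable
succeeds and zero otherwise. Consequently,
\[
 \E Y_{0,c,j}Y_{r,c,j}=a^2\{(\ell-|r|)p_c+O(\ell^2p^2)\}.
\]
Summing over $r$, the long-run variance of $Y_{\cdot,c,j}$ is
$a^2\ell^2p_c(1+o(1))$. Call it $s_0^2$ if $p_c=p$ and $s_1^2$ if $p_c=4p$. Then
\begin{equation}\label{eq:s0}
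 s_1/s_0\to2\qquad\text{and}\qquad
 s_0q\asymp\bigl(q^3\log^{2+2\nu}(n)/n\bigr)^{1/2}.
\end{equation}
Up to repeated coordinates, $\gamma_{\Sigma(P_b)}$ is the law of
$(Z_u+s_{1\{c=b\}}\zeta_{c,j})_{u,c,j}$, where the $Z_u$ and $\zeta_{c,j}$ are
independent standard normals.

\step{Step 3: Indistinguishability.}
The sample is a function, common to all $b$, of the innovations at
$n+\ell-1\leq2n$ times. The likelihood ratio of $\mathrm{Bernoulli}(4p)$ to
$\mathrm{Bernoulli}(p)$ has second moment $1+9p/(1-p)\leq1+10p$.
Lemma~\ref{lem:mix} thus applies with $\chi=e^{20np}=\sqrt k$.

\step{Step 4: Gaussian separation.}
Let $\Lambda(x)=\exp(-e^{-x})$. By Theorem~1.5.3 of \cite{LLR83}, there are
numbers $w_k\sim\sqrt{2q}$ such that the distribution function of
$\sqrt{2q}(\max_uZ_u-w_k)$ converges to $\Lambda$, and the convergence is
uniform because $\Lambda$ is continuous. The maximum of the Gaussian vector in
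Step~2 is $\max_uZ_u$ plus the independent variable
$\max_{c,j}s_{1\{c=b\}}\zeta_{c,j}$. For $b=0$, this variable is
$(2+o_\P(1))s_0\sqrt q$. For $b\geq1$, it is at least
$s_1\max_j\zeta_{b,j}=(2\sqrt2+o_\P(1))s_0\sqrt q$. Note that
$2<2.1<2.7<2\sqrt2$. With $H_n:=(-\infty,w_k+2.4s_0\sqrt q\,]^d$ and
$x_n:=0.3\sqrt2\,s_0q$, we obtain
\[
 \gamma_{\Sigma(P_0)}(H_n)\geq\Lambda(x_n)-o(1),\qquad
 \max_{b\geq1}\gamma_{\Sigma(P_b)}(H_n)\leq\Lambda(-x_n)+o(1).
\]

\step{Step 5: Conclusion.}
Apply Step~3 to the event $\{\sqrt n\hat\mu\in H_n\}$. Together with Step~4,
this yields
\[
 2\Delta_n^*(\Pexp)\geq\Lambda(x_n)-\Lambda(-x_n)-k^{-1/4}-o(1).
\]
By~\eqref{eq:s0} and the choice of $k$, the sequence $x_n$ is bounded away from
zero under~\eqref{eq:growth}. It tends to infinity if the limit superior there
is infinite.
\end{proof}

\section{A Gaussian comparison for martingales with one lag}\label{app:core}
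Let $h(x):=1/(1+e^{-x})$. We use that $0<h'\leq1/4$, $(\log h')'=1-2h$,
$|h''|\leq h'$ and $|h'''|\leq h'$.

\begin{proposition}\label{prop:core}
Let $N\geq2$, let $\eta_0,\ldots,\eta_N$ be i.i.d., and let
$\xi_i=D(\eta_{i-1},\eta_i)\in\R^p$ satisfy $\E[\xi_i\mid\eta_{i-1}]=0$ and
$\|\xi_i\|_\infty\leq\delta$. Put $W:=\sum_{i=1}^N\xi_i$ and
$\Omega:=N\Cov(\xi_1)$, and let $Z\sim\gamma_\Omega$. Suppose that
$\max_j\Omega_{jj}=1$, $L\geq1\vee\log(pN)$ and $\delta^2L\leq1$. Then, for an
absolute constant $C$, all $y\in\R^p$ and all $\omega>0$,
\[
 \Bigl|\E h\bigl(\omega\max_j(W_j-y_j)\bigr)
 -\E h\bigl(\omega\max_j(Z_j-y_j)\bigr)\Bigr|\leq C\Psi,\qquad
 \Psi:=\delta\bigl(\omega L+\omega^2\sqrt L+\omega^3\bigr).
\]
\end{proposition}

\begin{proof}
Let $C_0\geq6$ be an absolute constant, to be fixed in Step~4, and set
\[
 \lambda:=C_0\delta,\qquad \beta:=1/(C_0^2\delta).
\]
In Steps~1--5, the constants $C$ are absolute and do not depend on $C_0$. We may
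assume $\omega\leq\beta$, since otherwise $\Psi\geq C_0^{-2}$ and the claim is
trivial. Note that $N\delta^2\geq1$ and $\E\|Z\|_\infty^2\leq CL$. We write
$\partial_v$ for the derivative in direction $v$,
$\mc Df:=\operatorname{tr}(\Omega\nabla^2f)$, and
$\mc T_rf(x):=\E f(x+\sqrt rZ)$.

\step{Step 1: Smoothing and log-concavity.}
Let $F(x):=\beta^{-1}\log\sum_je^{\beta x_j}$ and $\pi:=\nabla F$. Then $\pi$ is
a probability vector, $0\leq F(x)-\max_jx_j\leq L/\beta$, and
\begin{equation}\label{eq:hess}
 \partial_v^2F=\frac\beta2\sum_{j,k}\pi_j\pi_k(v_j-v_k)^2
 \leq\beta\sum_j\pi_jv_j^2.
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
 0\leq\mc T_r\mc DF(x)=r^{-1/2}\E[\pi(x+\sqrt rZ)'Z]\leq C\sqrt{L/r}.
\end{equation}
Put $g:=h(\omega F)$ and $\kappa:=\omega h'(\omega F)\leq\omega$, so that
$\partial_jg=\kappa\pi_j$. With $h$ and $h'$ evaluated at $\omega F$,
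\begin{gather}
 |\partial_w\log\kappa|\leq\beta\|w\|_\infty,\qquad
 |\partial_w\log\pi_j|\leq2\beta\|w\|_\infty,\label{eq:loglip}\\
 -\partial_w^2\log(\kappa\pi_j)
 =\{\beta-\omega(1-2h)\}\partial_w^2F+2\omega^2h'(\pi'w)^2
 \in[0,3\beta^2\|w\|_\infty^2].\notag
\end{gather}
For $r>0$, define
\[
 G:=\mc T_rg,\qquad U_j:=\partial_jG=\mc T_r(\kappa\pi_j),\qquad
 U:=\sum_jU_j=\mc T_r\kappa,\qquad f_j:=\log U_j.
\]
Marginals of log-concave functions are log-concave \citep{Prekopa73}. Writing
$Z$ as a linear image of a standard normal vector, we see that $f_j$ is concave.
Tilt the law of $Z$ by $(\kappa\pi_j)(x+\sqrt rZ)$. Under the tilted law,
$\partial_wf_j$ is the mean of $\partial_w\log(\kappa\pi_j)$, and
$\partial_w^2f_j$ is the mean of $\partial_w^2\log(\kappa\pi_j)$ plus a
variance. Hence
\begin{equation}\label{eq:fj}
 |\partial_wf_j|\leq3\beta\|w\|_\infty,\qquad
 0\leq-\partial_w^2f_j\leq3\beta^2\|w\|_\infty^2.
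\end{equation}

\step{Step 2: A stable bound on third derivatives.}
For $v\in\R^p$, define the nonnegative functions
\[
 J_v:=\sum_jU_j(\partial_vf_j)^2,\qquad
 Q_v:=\mc T_r\Bigl[\kappa\Bigl(\omega\,\partial_v^2F
 +\omega^2\sum_j\pi_jv_j^2\Bigr)\Bigr],\qquad I_v:=J_v+Q_v.
\]
Since $\partial_v^2\kappa=\omega^2h''\partial_v^2F+\omega^3h'''(\pi'v)^2$, we
have $|\partial_v^2U|\leq Q_v$. Summing
$\partial_v^2U_j=U_j\{(\partial_vf_j)^2+\partial_v^2f_j\}$ over $j$ and using
concavity gives
\begin{equation}\label{eq:curv}
 \sum_jU_j|\partial_v^2f_j|=J_v-\partial_v^2U\leq I_v.
\end{equation}
Therefore, as $\partial_w\partial_v^2G=\sum_jw_j\partial_v^2U_j$,
\begin{equation}\label{eq:third}
 \sum_j|\partial_v^2U_j|\leq2I_v\qquad\text{and}\qquad
 |\partial_w\partial_v^2G|\leq2\|w\|_\infty I_v.
\end{equation}

By~\eqref{eq:hess} and~\eqref{eq:loglip},
$|\partial_wQ_v|\leq5\beta\|w\|_\infty Q_v$. The Cauchy--Schwarz inequality for
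the form $-\nabla^2f_j$ and~\eqref{eq:fj} give
$|\partial_v\partial_wf_j|\leq\sqrt3\beta\|w\|_\infty|\partial_v^2f_j|^{1/2}$.
With~\eqref{eq:curv}, it follows that
\[
 |\partial_wJ_v|\leq3\beta\|w\|_\infty J_v
 +2\sqrt3\beta\|w\|_\infty\sqrt{J_vI_v}.
\]
Thus $|\partial_wI_v|\leq9\beta\|w\|_\infty I_v$. Since $\beta\delta\leq1/36$,
Gronwall's inequality yields, whenever $\|x-x'\|_\infty\leq2\delta$,
\begin{equation}\label{eq:stable}
 I_v(x')\leq2I_v(x),\qquad Q_v(x')\leq2Q_v(x),\qquad U_j(x')\leq2U_j(x).
\end{equation}

\step{Step 3: One corrected increment.}
Fix a sign $\varsigma\in\{-1,1\}$. For $x\in\R^p$ and $\|v\|_\infty\leq\delta$,
set
\[
 a_j:=\partial_vf_j(x),\qquad c_j=c_j(r,x,v):=-\varsigma\lambda\log(1+a_j).
\]
By~\eqref{eq:fj}, $|a_j|\leq3\beta\delta\leq1/2$, and so
$|c_j|\leq2\lambda|a_j|\leq\delta$. Functions without an argument are evaluated
at $x$. We claim that
\begin{equation}\label{eq:onestep}
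 \varsigma\Bigl[G(x+v+c)-G-\partial_vG-\tfrac12\partial_v^2G\Bigr]
 \leq-\lambda\partial_vU-\frac\lambda3J_v+C\delta I_v.
\end{equation}
Indeed, Taylor's theorem, \eqref{eq:third} and~\eqref{eq:stable} give
\[
 \bigl|G(x+v)-G-\partial_vG-\tfrac12\partial_v^2G\bigr|\leq C\delta I_v,\qquad
 \sum_j|U_j(x+v)-U_j(1+a_j)|\leq CI_v.
\]
By~\eqref{eq:hess}, $|\partial_c^2g|\leq2\beta\sum_j\kappa\pi_jc_j^2$. Using
\eqref{eq:stable} and $\beta\lambda^2=\delta$, we get
\[
 \Bigl|G(x+v+c)-G(x+v)-\sum_jc_jU_j(x+v)\Bigr|
 \leq C\beta\sum_jU_jc_j^2\leq C\delta J_v.
\]
The left-hand side of~\eqref{eq:onestep} is therefore at most
\[
 -\lambda\sum_jU_j(1+a_j)\log(1+a_j)+C\delta I_v.
\]
The claim follows because $(1+a)\log(1+a)\geq a+a^2/3$ for $|a|\leq1/2$ and
$\sum_jU_ja_j=\partial_vU$.

\step{Step 4: Random conditional covariances.}
Let $r_i:=\delta^2L+(N-i)/N\in[1/N,2]$ for $0\leq i\leq N$, and let
$G_i:=\mc T_{r_i}g$. Define
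\[
 x_{-1}=x_0:=-y,\qquad x_i:=x_{i-1}+\xi_i+c(r_i,x_{i-1},\xi_i),\quad i\geq1.
\]
Then $x_i$ is a function of $\eta_0,\ldots,\eta_i$, and
$\|x_i-x_{i-1}\|_\infty\leq2\delta$. Fix $i\geq1$ and let $I$, $J$ and $Q$ refer
to $r=r_i$. Let $\xi'$ be a copy of $\xi_1$ that is independent of everything
else. Since $\xi_i$ is independent of $x_{i-2}$, the pairs $(x_{i-2},\xi_i)$ and
$(x_{i-2},\xi')$ have the same law. We move from $x_{i-1}$ to $x_{i-2}$,
exchange $\xi_i$ for $\xi'$, and move back. By~\eqref{eq:third}
and~\eqref{eq:stable},
\[
 \bigl|\E\partial_{\xi_i}^2G_i(x_{i-1})-\E\partial_{\xi'}^2G_i(x_{i-1})\bigr|
 \leq C\delta\,\E I_{\xi_i}(x_{i-2})\leq C\delta\,\E I_{\xi_i}(x_{i-1}).
\]
Here $\E\partial_{\xi'}^2G_i(x_{i-1})=N^{-1}\E\mc DG_i(x_{i-1})$. Now take
expectations in~\eqref{eq:onestep} with $x=x_{i-1}$ and $v=\xi_i$. The terms
linear in $\xi_i$ vanish, and we obtain
\[
 \varsigma\,\E\Bigl[G_i(x_i)-G_i(x_{i-1})-\frac{\mc DG_i(x_{i-1})}{2N}\Bigr]
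 \leq\Bigl(C_1\delta-\frac\lambda3\Bigr)\E J_{\xi_i}(x_{i-1})
 +C_1\delta\,\E Q_{\xi_i}(x_{i-1}),
\]
where $C_1$ is absolute. Choose $C_0:=\max\{6,3C_1\}$, which makes the first
term on the right nonpositive. By~\eqref{eq:stable} and~\eqref{eq:ibp},
\[
 \E Q_{\xi_i}(x_{i-1})\leq2\E Q_{\xi'}(x_{i-2})
 \leq\frac CN\bigl(\omega^2\sqrt{L/r_i}+\omega^3\bigr).
\]
Since $N^{-1}\sum_{i=1}^Nr_i^{-1/2}\leq3$, we conclude that
\begin{equation}\label{eq:sum1}
 \varsigma\sum_{i=1}^N
 \E\Bigl[G_i(x_i)-G_i(x_{i-1})-\frac{\mc DG_i(x_{i-1})}{2N}\Bigr]\leq C\Psi.
\end{equation}

\step{Step 5: The Gaussian increments.}
Differentiating $\E g(x+\sqrt rZ)$ twice gives
\[
 \partial_r^2\mc T_rg(x)=\frac{\E\partial_Z^2g(x+\sqrt rZ)}{4r}
 -\frac{\E\partial_Zg(x+\sqrt rZ)}{4r^{3/2}}.
\]
We have $|\partial_Zg|\leq\omega\|Z\|_\infty$ and
$|\partial_Z^2g|\leq\omega^2\|Z\|_\infty^2+\omega\partial_Z^2F$. Let $T$ be the
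largest value of $(Z_j-Z_k)^2/\E(Z_j-Z_k)^2$ over the pairs with positive
denominator, and $T=0$ if there is no such pair. By~\eqref{eq:hess},
$\partial_Z^2F\leq T\,\mc DF$ and $\mc DF\leq\beta\leq\sqrt N$. A union bound
gives $\E(T-16L)_+\leq4p^2e^{-8L}\leq4/N$. Hence, by~\eqref{eq:ibp}, for
$r\leq2$,
\[
 \E\partial_Z^2F(x+\sqrt rZ)\leq16L\,\mc T_r\mc DF(x)+4\leq CL^{3/2}r^{-1/2}.
\]
It follows that
$|\partial_r^2\mc T_rg|\leq C(\omega L^{3/2}r^{-3/2}+\omega^2Lr^{-1})$. Recall
that $\partial_r\mc T_rg=\mc D\mc T_rg/2$. As $r_N=\delta^2L\geq1/N$, both
$N^{-1}\sum_{i=1}^Nr_i^{-3/2}$ and $N^{-1}\sum_{i=1}^Nr_i^{-1}$ are at most
$3/(\delta\sqrt L)$. Taylor's theorem in $r$ and $N\delta^2\geq1$ now give
\begin{equation}\label{eq:sum2}
 \sum_{i=1}^N\sup_x\Bigl|G_{i-1}(x)-G_i(x)-\frac{\mc DG_i(x)}{2N}\Bigr|
 \leq C\,\frac{\omega L+\omega^2\sqrt L}{N\delta}\leq C\Psi.
\end{equation}

\step{Step 6: Removing the corrections.}
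By~\eqref{eq:sum1}, \eqref{eq:sum2} and telescoping,
$\varsigma\{\E G_N(x_N)-G_0(-y)\}\leq C\Psi$. The function $g$ is
$\omega$-Lipschitz for $\|\cdot\|_\infty$. So $\sup|G_N-g|$ and
$|G_0(-y)-\E g(Z-y)|$ are both at most $C\omega\delta L$, and
\[
 \varsigma\{\E g(x_N)-\E g(Z-y)\}\leq C\Psi.
\]
Let $a_{i,j}$ be the quantity $a_j$ used in the $i$th increment, and put
$M_j:=\prod_{i=1}^N(1+a_{i,j})$. Each $a_{i,j}$ is a linear function of $\xi_i$
whose coefficients are determined by $x_{i-1}$. Hence $\E M_j=1$. By
construction,
\[
 x_{N,j}=W_j-y_j-\varsigma\lambda\log M_j.
\]
Since $g$ is nondecreasing in each coordinate, for either sign
\[
 \varsigma\{g(W-y)-g(x_N)\}\leq\omega\lambda\max_j(\log M_j)_+
 \leq\omega\lambda\log\Bigl(1+\sum_jM_j\Bigr).
\]
By Jensen's inequality, the right-hand side has expectation at most
$\omega\lambda\log(1+p)\leq C_0\omega\delta L$. Using both signs, we obtain
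$|\E g(W-y)-\E g(Z-y)|\leq C\Psi$. Finally, replacing $F$ by the maximum costs at
most $\omega L/\beta=C_0^2\omega\delta L$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sufgeo} and~\ref{thm:sufpol}}\label{app:suf}
\subsection{A fixed-$n$ bound}
For $i\in\Z$ and $u\in\R^d$, let
\[
 \eta_i:=(\eps_t)_{t\in B_i},\qquad S_i:=\sum_{t\in B_i}(X_t-\mu),\qquad
 Y_i=Y_i(u):=\phi_\tau(S_i-u),
\]
with $\phi_\tau$ applied coordinatewise. A superscript $(k)$ denotes conditional
expectation given $\eta_{i-k},\ldots,\eta_i$, as in $S_i^{(k)}$ and $Y_i^{(k)}$.
We have $S_i-S_i^{(k)}=\sum_{s\leq(i-k-1)\ell}\Pi'_sS_i$, a sum of reverse
martingale differences. The inequalities of Burkholder and Minkowski
and~\eqref{eq:proj} give, for $q\geq2$,
\[
 \|S_{i,j}-S^{(k)}_{i,j}\|_q^2
 \leq C_q\sum_{s\leq(i-k-1)\ell}\Bigl(\sum_{t\in B_i}\vartheta_{t-s,q,j}\Bigr)^2
 \leq C_q\ell\,\Theta_{k\ell,q}^2.
\]
The same argument bounds $S_{i,j}$ itself. Furthermore, $\phi_\tau$ is
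$1$-Lipschitz and $\phi_\tau(S_i^{(k)}-u)$ is a function of
$\eta_{i-k},\ldots,\eta_i$, so
$\|Y_{i,j}-Y_{i,j}^{(k)}\|_q\leq2\|S_{i,j}-S_{i,j}^{(k)}\|_q$. Thus, for all $u$,
\begin{equation}\label{eq:burk}
 \|S_{i,j}\|_q\leq C_q\sqrt\ell\,\Theta_{0,q},\qquad
 \|Y_{i,j}-Y_{i,j}^{(k)}\|_q\leq C_q\sqrt\ell\,\Theta_{k\ell,q}.
\end{equation}
The effects of truncation and of long memory are measured by
\[
 \mathfrak s^2:=\max_j\E\bigl[S_{1,j}^21\{|S_{1,j}|>\tau/2\}\bigr],\qquad
 \mathfrak r:=\sup_{u\in\R^d}\E\max_j\sum_{i=1}^N
 \bigl|Y_{i,j}(u)-Y^{(1)}_{i,j}(u)\bigr|.
\]

\begin{theorem}\label{thm:general}
Suppose that $\Theta_{0,2}\leq K$, $\min_j\Sigma_{jj}\geq1$, $N\geq2$ and
$\tau\geq\max\{1,6K\ell\sqrt{L/n}\}$. Then
$\varrho_n(\hat\mu^{\ell,\tau},P)\leq C\mathfrak e^{1/5}$, where $C$ depends only
on $K$ and
\[
 \mathfrak e:=\frac{\tau L^{3/2}}{\sqrt n}
 +\frac{\sqrt{nL}\,\mathfrak s^2}{\ell\tau}
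 +\frac{L\mathfrak s}{\sqrt\ell}+L\Theta_{\ell,2}+\sqrt{\frac Ln}\,\mathfrak r.
\]
\end{theorem}

\begin{proof}
We may assume that $\mathfrak e$ is smaller than a constant depending on $K$.
Put $T:=\sqrt n(\hat\mu^{\ell,\tau}-\mu)$ and let $Z^*\sim\gamma_\Sigma$.

\step{Step 1: Reduction to sums.}
Passing from $X_t$ to $(X_t',-X_t')'$ turns $T$ into $(T',-T')'$ and
hyperrectangles into lower orthants; here primes denote transposition. It leaves
$\mathfrak s$ and $\Theta_{k,2}$ unchanged and at most doubles $\mathfrak r$. It
is thus enough to compare $\P(T\leq y)$ with $\P(Z^*\leq y)$ in dimension $2d$,
with the same $L$.

Let $\bar y:=3K\sqrt L$, so that $\P(\|Z^*\|_\infty>\bar y)\leq1/n$
by~\eqref{eq:proj}. Let $\varrho'$ be the largest discrepancy over
$\|y\|_\infty\leq\bar y$. For general $y$,
\[
 \P(T\leq y)\leq\P\bigl(T\leq\phi_{\bar y}(y)\bigr)+\P(T\not\leq\bar y\one)
 \leq\P(Z^*\leq y)+2\varrho'+2/n.
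\]
If $y\geq-\bar y\one$, then
$\P(T\leq y)\geq\P(T\leq\phi_{\bar y}(y))\geq\P(Z^*\leq y)-\varrho'-1/n$.
Otherwise $\P(Z^*\leq y)\leq1/n$. As $1/n\leq\mathfrak e$, it suffices to bound
$\varrho'$.

Fix $\|y\|_\infty\leq\bar y$ and take $u:=\ell y/\sqrt n$, so that
$\|u\|_\infty\leq\tau/2$. Put $\Gamma:=n^{-1/2}\sum_{i=1}^NY_i(u)$. The left-hand
side of~\eqref{eq:huber} is nonincreasing in $a$. As in \cite{Catoni12}, this
gives
\begin{equation}\label{eq:sandwich}
 \{\max_j\Gamma_j<0\}\subseteq\{T\leq y\}\subseteq\{\max_j\Gamma_j\leq0\}.
\end{equation}

\step{Step 2: Reduction to a martingale.}
Since $|Y_{i,j}-(S_{i,j}-u_j)|\leq|S_{i,j}|1\{|S_{i,j}|>\tau/2\}$,
\begin{equation}\label{eq:trunc}
 \|Y_{i,j}-(S_{i,j}-u_j)\|_2\leq\mathfrak s,\qquad
 |\E Y_{i,j}+u_j|\leq2\mathfrak s^2/\tau.
\end{equation}
We use the decomposition of \cite{Gordin69}. With
$b(\eta_i):=\E[Y_{i+1}^{(1)}\mid\eta_i]$, let
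\[
 D_i:=Y_i^{(1)}-b(\eta_{i-1})+b(\eta_i)-\E Y_1,\qquad
 W:=n^{-1/2}\sum_{i=1}^ND_i.
\]
Then $D_i$ is a fixed function of $(\eta_{i-1},\eta_i)$,
$\E[D_i\mid\eta_{i-1}]=0$ and $\|D_i\|_\infty\leq4\tau$. Moreover,
\[
 \sqrt n(\Gamma-W+y)=\sum_{i=1}^N(Y_i-Y_i^{(1)})+b(\eta_0)-b(\eta_N)
 +N(\E Y_1+u)+(n/\ell-N)u.
\]
By~\eqref{eq:trunc},
\begin{equation}\label{eq:GammaW}
 \E\|\Gamma-(W-y)\|_\infty
 \leq\frac{2\mathfrak r+3\tau+2N\mathfrak s^2/\tau}{\sqrt n}
 \leq\frac{C\mathfrak e}{\sqrt L}.
\end{equation}

\step{Step 3: Coupling of the Gaussian limits.}
Let $\Pi:=\sum_{s=1}^\ell\Pi_s$, and note that $D_1=\Pi(Y_1^{(1)}+Y_2^{(1)})$.
Define
\[
 D^*:=\sum_{s=1}^\ell\sum_{t\geq s}\Pi_sX_t
 =\Pi(S_1+S_2)+\sum_{s=1}^\ell\sum_{t>2\ell}\Pi_sX_t.
\]
By~\eqref{eq:proj} and orthogonality, $\Cov(D^*)=\ell\Sigma$, and each coordinate
of the last double sum has $L_2$-norm at most $\sqrt\ell\,\Theta_{\ell,2}$. The
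operator $\Pi$ is a contraction in $L_2$ that annihilates constants. So
\eqref{eq:burk} and~\eqref{eq:trunc} give
\[
 \|D_{1,j}-D_j^*\|_2\leq C(\mathfrak s+\sqrt\ell\,\Theta_{\ell,2}).
\]
Take $(Z,Z^*)$ jointly centered Gaussian with the covariance matrix of
$(\sqrt{N/n}\,D_1,D^*/\sqrt\ell)$. Then $\Cov(Z)=\Cov(W)$ and
$Z^*\sim\gamma_\Sigma$. Since $\ell/n\leq\tau/\sqrt{nL}$,
\begin{equation}\label{eq:ZZ}
 \|Z_j-Z_j^*\|_2
 \leq C\Bigl(\frac{\mathfrak s}{\sqrt\ell}+\Theta_{\ell,2}+\frac\ell n\Bigr)
 \leq\frac{C\mathfrak e}{L},
 \qquad\text{and hence}\qquad
 \E\|Z-Z^*\|_\infty\leq\frac{C\mathfrak e}{\sqrt L}.
\end{equation}
In particular, $\sigma:=\max_j\|Z_j\|_2$ lies in $[1/2,2K]$.

\step{Step 4: Conclusion.}
Let $A\geq1$ and $\omega:=A\sqrt L$. Apply Proposition~\ref{prop:core} to
$\xi_i=D_i/(\sigma\sqrt n)$, with $\delta=8\tau/\sqrt n$ and with $\sigma\omega$
in place of $\omega$. Write $M:=\max_j\Gamma_j$ and $M^*:=\max_j(Z_j^*-y_j)$.
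Together with~\eqref{eq:GammaW} and~\eqref{eq:ZZ}, the proposition gives
\[
 \sup_{t\in\R}\bigl|\E h(\omega(M+t))-\E h(\omega(M^*+t))\bigr|
 \leq CA^3\mathfrak e.
\]
For $t:=\log(A)/\omega$, we have $h(\omega t)\geq1-1/A$ and
$h(-\omega t)\leq1/A$. Using the shifts $t$ and $-t$, we deduce that
\begin{align*}
 \P(M\geq0)&\leq\P(M^*>-2t)+2/A+CA^3\mathfrak e,\\
 \P(M>0)&\geq\P(M^*>2t)-2/A-CA^3\mathfrak e.
\end{align*}
Nazarov's inequality \citep[Theorem~1]{CCK17} states that a centered Gaussian
vector $Z^*$ in $\R^p$ with variances at least one satisfies
\[
 \P(Z^*\leq x+t\one)-\P(Z^*\leq x)\leq t\bigl(\sqrt{2\log(p)}+2\bigr),
 \qquad x\in\R^p,\ t>0.
\]
With~\eqref{eq:sandwich}, we obtain
$\varrho'\leq C\{A^3\mathfrak e+(1+\log A)/A\}$. The choice
$A=\mathfrak e^{-1/4}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sufgeo}}
Constants may now depend on the parameters of the class, and $n$ is large. In
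both parts, $\tau L^{3/2}/\sqrt n\to0$ and $L\leq\sqrt n$, and the assumptions of
Theorem~\ref{thm:general} hold. We show that
$\mathfrak e\leq C\tau L^{3/2}/\sqrt n$ uniformly over the class. Since
$\rho^\ell\leq n^{-4}$, the term $L\Theta_{\ell,2}$ obeys this bound.

\step{Step 1: The remainder $\mathfrak r$.}
We split the memory dyadically, as in \cite{WW16} and \cite{ZW17}.
By~\eqref{eq:burk}, $\E|Y_{i,j}-Y_{i,j}^{(k)}|\leq n^{-3k}$ for all $k\geq1$. For
an integer $r\geq0$, the variables
\[
 V_{i,j}:=\bigl|Y_{i,j}^{(2^{r+1})}-Y_{i,j}^{(2^r)}\bigr|/(2\tau)\in[0,1]
\]
thus have mean at most $n^{-3\cdot2^r}$. For fixed $j$, they are independent
within each residue class of $i$ modulo $M:=2^{r+1}+1\leq3\cdot2^r$. Let
$t:=\log(n)/3$. We apply Jensen's inequality across the $M$ classes and use
$e^{Mtv}\leq1+e^{Mt}v$ for $v\in[0,1]$. This gives
\[
 \E\exp\Bigl(t\sum_{i=1}^NV_{i,j}\Bigr)
 \leq\exp\bigl(Ne^{Mt}n^{-3\cdot2^r}\bigr)\leq e.
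\]
Hence $\E\max_j\sum_iV_{i,j}\leq(1+\log(d))/t\leq6L/\log(n)$. Choose the integer
$r_*$ with $L\leq2^{r_*}<2L$, so that $r_*\leq3\log(n)$. Sum the last bound over
$0\leq r<r_*$, and bound the terms $Y_i-Y_i^{(2^{r_*})}$ by summing over $i$ and
$j$. We obtain
\[
 \mathfrak r\leq36\tau L+dNn^{-3L}\leq37\tau L.
\]

\step{Step 2: Truncation in part (i).}
Fix $j$ and write $S_{1,j}=\sum_{k\geq0}\sum_{t=1}^\ell\Pi'_{t-k}X_{t,j}$. The
variable $\Pi'_{t-k}X_{t,j}$ is a function of $\eps_{t-k},\ldots,\eps_t$, and its
$L_m$-norm is at most $K\rho^k$. For fixed $k$, these variables are independent
within each residue class of $t$ modulo $k+1$. In one such class, the sum of the
absolute values is at most $A_1+\ell A_2$, where $A_1$ and $A_2$ are the largest
and the second largest absolute value. Here $A_2=0$ if the class has a single
element. We have $\E A_1^m\leq\ell(K\rho^k)^m$. Summing over pairs and using
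independence, we also have $\E A_2^{2m}\leq\ell^2(K\rho^k)^{2m}$.

Because $\sum_k(k+1)\rho^k<\infty$, Minkowski's inequality yields
$|S_{1,j}|\leq\tilde A_1+\tilde A_2$ with $\|\tilde A_1\|_m\leq C\ell^{1/m}$ and
$\|\tilde A_2\|_{2m}\leq C\ell^2$. Therefore
\[
 \mathfrak s^2
 \leq4\max_j\sum_{e=1}^2\E\bigl[\tilde A_e^21\{\tilde A_e>\tau/4\}\bigr]
 \leq C(\ell\tau^{2-m}+\ell^{4m}\tau^{2-2m})\leq C\ell\tau^{2-m},
\]
where the last step uses $\tau\geq n^{1/(2m)}$. Since $\tau^{-m}=L/n$, both terms
of $\mathfrak e$ that contain $\mathfrak s$ are at most $C\tau L^{3/2}/\sqrt n$.
This proves (i).

\step{Step 3: Truncation in part (ii).}
For $q=\log(n)$, we have $\|S_{1,j}\|_q\leq K\ell q^\nu\leq\tau/(2e^2)$. Thus
\[
 \mathfrak s^2\leq(\tau/2)^{2-q}\max_j\|S_{1,j}\|_q^q\leq\tau^2/n^2,
\]
and the terms that contain $\mathfrak s$ again obey the required bound.

If $\nu=0$, then $|X_{t,j}-\mu_j|\leq K$ almost surely. At the mean of the first
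$N\ell$ observations, every argument of $\phi_\tau$ in~\eqref{eq:huber} is then
at most $2K\ell<\tau$ in absolute value. This mean is therefore the unique
solution. It differs from the full sample mean by at most $2K\ell/n$ in each
coordinate. As $\ell\sqrt{L/n}\to0$, Nazarov's inequality transfers the
approximation to the sample mean.\qed

\subsection{Proof of Theorem~\ref{thm:sufpol}}
Here $L\asymp\log(n)$ and $N\asymp\log^{\kappa_0}(n)$, and the assumptions of
Theorem~\ref{thm:general} hold for large $n$. By~\eqref{eq:burk},
\[
 \mathfrak s^2\leq(\tau/2)^{2-m}\max_j\|S_{1,j}\|_m^m\leq C\ell(L/N)^{1-2/m}.
\]
Each of the first three terms of $\mathfrak e$ is therefore at most
$CL^{3/2-1/m}/N^{1/2-1/m}$. This tends to zero because
$\kappa_0>(3m-2)/(m-2)$. The fourth term is at most $KL\ell^{-\alpha}$, which
also tends to zero. Finally, \eqref{eq:burk} and Minkowski's inequality give
$\mathfrak r\leq Cd^{1/m}N\ell^{1/2-\alpha}$. Hence
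\[
 \sqrt{L/n}\,\mathfrak r\leq Cd^{1/m}\sqrt{LN}\,\ell^{-\alpha}
 \leq C\Bigl(\frac{d\log^{\kappa_1}(n)}{n^{\alpha m}}\Bigr)^{1/m}\to0.
\]
All bounds are uniform over $\Ppol$, so Theorem~\ref{thm:general} gives the
result.\qed

\end{document}
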